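\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}

\newcommand\F{\mathbb{F}}

\title{Birkhoff interpolation needs primes of almost exponential size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the least prime modulo which the triangular Pascal matrix
of order $n$ is triangular totally nonsingular is $\exp(n^{1+o(1)})$.
This determines, up to the $o(1)$, the least positive characteristic in
which P\'olya's theorem on Birkhoff interpolation holds, a question
raised by Pudl\'ak. The lower bound applies to every triangular matrix
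over a prime field whose first $n/2$ columns generate a Reed--Solomon
code on consecutive points.
\end{abstract}

\section{Introduction}

Tree codes were introduced by Schulman~\cite{schulman} to protect
interactive protocols against noise. Pudl\'ak~\cite{pudlak} showed that
the linear tree codes of rate $1/2$ that meet the Singleton bound, the
MDS tree codes, correspond to triangular totally nonsingular matrices.
These are the lower triangular matrices in which a minor vanishes only
when the triangular shape forces it to. Toeplitz matrices with this
property are called superregular, and they are used to construct
convolutional codes with a maximum distance profile~\cite{grs}.

Over the integers the basic example is the Pascal matrix
$L_n=\bigl(\binom ij\bigr)_{i,j=0}^n$. It underlies the tree code of
Cohen, Haeupler and Schulman~\cite{chs}. The fact that it is triangular
totally nonsingular is equivalent to P\'olya's theorem on Birkhoff
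interpolation at two points~\cite{polya}. Pudl\'ak proposed the code
given by $L_n$ modulo a prime as the counterpart of the Reed--Solomon
code, and he closed his paper by asking for which primes $L_n$ keeps its
property. He noted that only exponentially large primes were known to
work. The same question arises for the binomial Toeplitz matrices of
Gluesing-Luerssen, Rosenthal and Smarandache~\cite{grs,lpr}.

Ben Yaacov, Cohen and Narayanan~\cite{bcn} later conjectured that a
weaker property of $L_n$ survives modulo polynomially large primes; see
also~\cite{pudlak22}. Explicit asymptotically good tree codes have now
been constructed by Dittmer and Ostrovsky~\cite{do} and by
Wang~\cite{wang}, without using MDS tree codes. Lower bounds on the
field size of convolutional codes with a maximum distance profile were
given by Chen~\cite{chen} and by Shi, Qiu and Fang~\cite{sqf}. They
concern a fixed length of the profile and are polynomial in the block
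length. We are not aware of an earlier bound, for $L_n$ or in general,
that comes close to the exponential upper bound.

We show that for $L_n$ the upper bound is essentially the truth. For
every $\varepsilon>0$ and all large $n$, \emph{every} prime
\[
p\leq\exp(n^{1-\varepsilon})
\]
divides one of the nonzero minors of $L_n$, while some prime
$p=O(n^34^n)$ divides none of them. The proof uses only one property of
$L_n$, namely that its leading columns generate a Reed--Solomon code on
consecutive points. Therefore it also determines the least prime for the
matrices of~\cite{grs}, to the same precision. It further applies to the
other source of candidates considered in~\cite{pudlak}, the $L$-factors
of Cauchy and Vandermonde matrices, when the row nodes form an
arithmetic progression. We do not prove a lower bound for arbitrary
triangular totally nonsingular matrices.

Our singular submatrices come from solutions of congruences
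\begin{equation}\label{e-intro}
\sum_{i=1}^m c_i\prod_{s\in I}(s-\alpha_i)\equiv0\pmod p ,
\end{equation}
where we may choose the integers $\alpha_i$ and the set $I$ below
$(\log p)^{1+\varepsilon}$, but not the nonzero coefficients $c_i$. For
$m=2$ this asks for a subset product with a prescribed residue. Such
problems are hard: products of distinct integers up to $y$ are known to
cover $\F_p^*$ for every large $p$ only when $y$ is a power of
$p$~\cite{mp}. We take $m$ to be a large constant instead, so that a
sum-product estimate can be applied. The obstacle is that all $m$
products depend on the same set $I$. The main step of the proof is to
find numbers $\alpha_i$ and a large family of sets $I$ on which these
products are exactly independent.

Section~2 contains the definitions, the upper bound and the estimates
that we quote. The numbers $\alpha_i$ are chosen in Section~3, and
\eqref{e-intro} is solved in Section~4. The lower bound for matrices is
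proved in Section~5. Section~6 gives the consequences for interpolation
and for the distance of the Pascal tree code.

\section{Definitions and known facts}

Rows and columns are numbered from $0$, and $L[I\,|\,J]$ is the
submatrix of $L$ with the rows $I$ and the columns $J$. Intervals
consist of integers and logarithms are natural. We write
$e(x)=e^{2\pi ix}$, and $\|x\|$ for the distance from $x$ to the nearest
integer. For a finite set $I$ of integers, put
\[
Q_I(X)=\prod_{s\in I}(s-X).
\]

\begin{definition}
A square submatrix with the rows $i_1<\dots<i_s$ and the columns
$j_1<\dots<j_s$ is \emph{admissible} if $j_1\leq i_1,\dots,j_s\leq i_s$.
A lower triangular matrix is \emph{triangular totally nonsingular} if
all its admissible submatrices are nonsingular.
\end{definition}

\begin{fact}\label{f-small}
If $L=(L_{ij})_{i,j=0}^n$ is triangular totally nonsingular over $\F_p$,
then $n<p$.
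\end{fact}
\begin{proof}
The ratios $L_{i0}/L_{i1}$, $i=1,\dots,n$, are nonzero and distinct.
\end{proof}

For an integer $c\geq0$, let
$T_n(c)=\bigl(\binom c{i-j}\bigr)_{i,j=0}^n$, with zeros above the
diagonal. The admissible minors of $L_n$ are positive~\cite{gv}, and so
are those of $T_n(n)$~\cite{grs}. Hence the following standard counting
argument applies to both matrices.

\begin{proposition}\label{p-upper}
Let $L$ be a lower triangular integer matrix of order $n+1$ whose
entries are at most $2^n$ in absolute value and whose admissible minors
are nonzero. Then $L$ is triangular totally nonsingular modulo all but
$O(n^24^n)$ primes, and so modulo some prime $p=O(n^34^n)$.
\end{proposition}
\begin{proof}
There are at most $4^{n+1}$ admissible minors. Each is at most
$(n+1)!\,2^{n(n+1)}$ in absolute value, so it has $O(n^2)$ prime
factors. The last claim follows from Chebyshev's bound on the number of
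primes.
\end{proof}

We will need two estimates of exponential sums. The first is
classical~\cite[Lemma~2.2]{vaughan}. If $u$ and $q\geq1$ are coprime,
$|\theta-u/q|\leq q^{-2}$ and $1\leq M\leq N$, then
\begin{equation}\label{e-vaughan}
\sum_{1\leq x\leq M}\min\Bigl(\frac Nx,\frac1{\|x\theta\|}\Bigr)
=O\Bigl(\Bigl(\frac Nq+M+q\Bigr)\log(2Mq)\Bigr).
\end{equation}
The second is due to Bourgain~\cite[Theorem~A]{bourgain}.

\begin{theorem}[Bourgain]\label{t-bourgain}
For every $0<\delta<1/4$ and $r\geq2$ there is $\tau>0$ such that the
following holds for all sufficiently large primes $p$. If
$A_1,\dots,A_r\subseteq\F_p$ satisfy $|A_k|>p^\delta$ for all $k$ and
$|A_1|\cdots|A_r|>p^{1+\delta}$, then
\[
\Bigl|\sum_{a_1\in A_1,\dots,a_r\in A_r}e(a_1\cdots a_r/p)\Bigr|
<p^{-\tau}|A_1|\cdots|A_r|.
\]
\end{theorem}

Replacing $A_1$ by $cA_1$, we get the same bound for the sum of
$e(ca_1\cdots a_r/p)$, for every $c\in\F_p^*$.

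\section{Large prime factors of differences}

For constants $1/2\leq a<b<1$, let $B_{a,b}$ be the set of integers in
$[1,N]$ that have a prime factor $\ell$ with $N^a<\ell\leq N^b$. Such a
factor is unique, because $\ell>\sqrt N$. We first check that this set
is uniform in the sense of Fourier analysis. Estimates of this kind, and
their use for prime factors of sums of dense sets, are well known; see,
e.g., Balog and S\'ark\"ozy~\cite{bs}. The case that we need has a short
proof.

\begin{lemma}\label{l-uniform}
Let $B=B_{a,b}$ and $\mu_B=\log(b/a)$. Then, uniformly in the real
number $\theta$,
\[
\sum_{x\in B}e(x\theta)=\mu_B\sum_{x=1}^Ne(x\theta)+o(N).
\]
\end{lemma}
\begin{proof}
Put $M=N^b$ and $H=N/\log^2N$, and let $\ell$ range over the primes in
$(N^a,M]$. The left hand side is $\sum_\ell\sigma_\ell$, where
$\sigma_\ell=\sum_{1\leq d\leq N/\ell}e(d\ell\theta)$. By Mertens'
theorem, $\sum_\ell1/\ell=\mu_B+o(1)$.

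Suppose that $\|\theta\|\leq1/H$. The number $e(d\ell\theta)$ differs
from the average of $e(x\theta)$ over $(d-1)\ell<x\leq d\ell$ by at most
$2\pi\ell\|\theta\|$. Hence
\[
\sigma_\ell=\frac1\ell\sum_{x=1}^Ne(x\theta)+O(1+N\|\theta\|).
\]
The errors add up to $O(M\log^2N)=o(N)$, which proves this case.

Now suppose that $\|\theta\|>1/H$. Then
$|\sum_{x=1}^Ne(x\theta)|\leq H=o(N)$, so we have to show that
$\sum_\ell\sigma_\ell=o(N)$. We use the bound
$|\sigma_\ell|\leq\min(N/\ell,1/\|\ell\theta\|)$. By Dirichlet's
theorem, there are coprime $u$ and $q$ with $1\leq q\leq H$ and
$|\theta-u/q|\leq1/(qH)$. Our assumption on $\theta$ gives $q\geq2$.

If $q>\log^2N$, then \eqref{e-vaughan} gives
$\sum_\ell|\sigma_\ell|=O(N/\log N)$. If $q\leq\log^2N$ and $N$ is
large, then every $\ell$ is a prime larger than $q$. Thus $q$ does not
divide $\ell u$, and
\[
\|\ell\theta\|\geq\frac1q-\frac M{qH}\geq\frac1{2q}.
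\]
So $\sum_\ell|\sigma_\ell|\leq2qM=o(N)$.
\end{proof}

Fix $0<\eta<1/6$ and put
\[
S=B_{1/2,\,2/3},\qquad R=B_{1-2\eta,\,1-\eta}.
\]
All prime factors of an element of $S$ are at most $N^{2/3}$. An element
of $R$ is the product of a prime larger than $N^{1-2\eta}>N^{2/3}$ and a
number smaller than $N^{2\eta}$. In particular, $R$ and $S$ are disjoint.

\begin{lemma}\label{l-nodes}
For every $m\geq1$ there is $\gamma=\gamma(m,\eta)>0$ with the following
property. For all sufficiently large $h$ and $N=2h$, there are distinct
integers $\alpha_1,\dots,\alpha_m\in[0,h/2]$ such that each of the
pairwise disjoint sets
\[
G_i=\{s\in[h,2h)\ :\ s-\alpha_i\in R\mbox{ and }
s-\alpha_j\in S\mbox{ for all }j\neq i\}
\]
has at least $\gamma h$ elements.
\end{lemma}
\begin{proof}
Let $B\in\{R,S\}$ and $\varphi=1_B-\mu_B1_{[1,N]}$. If $s\in[h,2h)$ and
$\alpha\in[0,h/2]$, then $s-\alpha\in[1,N]$. So for every
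$U\subseteq[h,2h)$, Parseval's identity and Lemma~\ref{l-uniform} give
\begin{align}
\sum_{\alpha\in[0,h/2]}
\bigl(|\{s\in U:s-\alpha\in B\}|-\mu_B|U|\bigr)^2
&\leq\sum_{\alpha\in\mathbb Z}
\Bigl(\sum_{s\in U}\varphi(s-\alpha)\Bigr)^2\notag\\
&\leq|U|\,\sup_\theta\Bigl|\sum_x\varphi(x)e(x\theta)\Bigr|^2=o(h^3),
\label{e-variance}
\end{align}
uniformly in $U$.

We choose the numbers $\alpha_j$ one at a time, so that after $j$ steps
\begin{equation}\label{e-pattern}
|\{s\in[h,2h):s-\alpha_1\in B_1,\dots,s-\alpha_j\in B_j\}|
=(\mu_{B_1}\cdots\mu_{B_j}+o(1))h
\end{equation}
for all $B_1,\dots,B_j\in\{R,S\}$. For $j=0$ there is nothing to prove.
To make a step, add up \eqref{e-variance} over the $2^j$ sets $U$ that
occur in \eqref{e-pattern} and over both sets $B$. The total is
$o(h^3)$, and at least $h/2-m$ values of $\alpha$ have not been used.
Hence for one of these values all the $2^{j+1}$ deviations are $o(h)$.
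We take it as $\alpha_{j+1}$.

After $m$ steps we have $|G_i|=(\mu_R\mu_S^{m-1}+o(1))h$ for every $i$.
The sets $G_i$ are disjoint because $R$ and $S$ are.
\end{proof}

\section{From one set of roots to independent products}

We can now solve \eqref{e-intro}. For use in Section~6, we solve several
such congruences simultaneously.

\begin{theorem}\label{t-zero}
For every $0<\varepsilon\leq1/4$ and $g\geq1$ there is $m\geq g$ such
that the following holds for all sufficiently large primes $p$. Let
$h=\lfloor(\log p)^{1+\varepsilon}\rfloor$. There are distinct integers
$\alpha_1,\dots,\alpha_m\in[0,h/2]$ and an integer $w$, $m\leq w\leq h$,
such that for every $g\times m$ matrix $C$ over $\F_p$ in which any $g$
columns are independent, some $w$-element set $I\subseteq[h,2h)$
satisfies
\begin{equation}\label{e-system}
C\,\bigl(Q_I(\alpha_1),\dots,Q_I(\alpha_m)\bigr)^\top=0\quad
\mbox{in }\F_p^g.
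\end{equation}
\end{theorem}

The idea is as follows. A root $s\in G_i$ contributes one large prime to
$Q_I(\alpha_i)$, and everything else that it contributes to the $m$
products consists of small primes. There are so few small primes that we
can fix their total contribution by the pigeonhole principle. What
remains is a separate product of large primes for each $i$.

\begin{proof}
We first fix the constants. Let
\[
\kappa=\frac\varepsilon{1+\varepsilon}\leq\frac15,\qquad
\eta=\frac\kappa4,\qquad\delta=\frac\kappa3,\qquad
r=\lceil1/\delta\rceil+1.
\]
Let $\tau$ be given by Theorem~\ref{t-bourgain} for $\delta$ and $r$,
and choose $m\geq g$ so that
\begin{equation}\label{e-m}
\tau(m-g+1)\geq g.
\end{equation}
Note that $\delta$ and $\tau$ do not depend on $m$. All asymptotic
estimates below are for $p\to\infty$ with these constants fixed. Put
$N=2h$ and $t=\lfloor\log p/\log N\rfloor$. Then
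\begin{equation}\label{e-sizes}
\log p=N^{1-\kappa+o(1)},\qquad t=N^{1-\kappa+o(1)},\qquad
p^{1-o(1)}\leq N^t\leq p.
\end{equation}

Take $\alpha_i$ and $G_i$ from Lemma~\ref{l-nodes}. For $s\in G_i$, let
$\ell(s)$ be the prime factor of $s-\alpha_i$ that lies in
$(N^{1-2\eta},N^{1-\eta}]$. Such a prime divides at most $N^{2\eta}$
integers in $[1,N]$. Hence $G_i$ has a subset with at least
$\gamma hN^{-2\eta}$ elements on which $\ell(s)$ is one-to-one. Split
this subset into $r$ nearly equal parts $G_{i1},\dots,G_{ir}$. Each part
has at least $N^{1-\kappa/2-o(1)}$ elements. By \eqref{e-sizes}, the
number of $t$-element subsets of $G_{ik}$ is at least
\begin{equation}\label{e-subsets}
(|G_{ik}|/t)^t\geq N^{(\kappa/2-o(1))t}=p^{\kappa/2-o(1)}.
\end{equation}

For a $t$-element set $J\subseteq G_{ik}$, put
$\lambda(J)=\prod_{s\in J}\ell(s)$. By unique factorization, the integer
$\lambda(J)$ determines $J$. Since
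$1\leq\lambda(J)\leq N^{(1-\eta)t}<p$, so does its residue modulo $p$.
Define the \emph{type} of $J$ to be the vector of positive integers
$(y_1,\dots,y_m)$, where
\[
y_i=Q_J(\alpha_i)/\lambda(J),\qquad
y_j=Q_J(\alpha_j)\quad\mbox{for }j\neq i.
\]
Every coordinate of the type is at most $N^t\leq p$, and by the
definition of $G_i$ it has no prime factor larger than $N^{2/3}$. Such a
number is determined by at most $N^{2/3}$ exponents, each between $0$
and $\log_2p$. Thus the number of types is at most
\[
(1+\log_2p)^{mN^{2/3}}=p^{o(1)},
\]
where we have used \eqref{e-sizes} and $1-\kappa>2/3$. Comparing this
with \eqref{e-subsets}, we obtain a family $\mathcal J_{ik}$ of more
than $p^\delta$ subsets of $G_{ik}$, all of size $t$ and all of the same
type. Let
\[
A_{ik}=\{\lambda(J):J\in\mathcal J_{ik}\}\subseteq\F_p.
\]
Then $|A_{ik}|>p^\delta$ and
$|A_{i1}|\cdots|A_{ir}|>p^{r\delta}\geq p^{1+\delta}$.

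Now choose $J_{ik}\in\mathcal J_{ik}$ uniformly and independently, for
all $i\leq m$ and $k\leq r$, and let $I$ be their union. The sets
$G_{ik}$ are disjoint, so $I$ has exactly $w=mrt$ elements, and
$m\leq w\leq h$. We have
\begin{equation}\label{e-split}
Q_I(\alpha_i)=W_i\,a_{i1}\cdots a_{ir},\qquad a_{ik}=\lambda(J_{ik}),
\end{equation}
where $W_i$ is the product of the $i$th coordinates of all the $mr$
chosen types. The number $W_i$ does not depend on the random choices. It
is nonzero modulo $p$, since its prime factors are at most $N<p$. The
$mr$ variables $a_{ik}$ are independent, and $a_{ik}$ is uniform
on~$A_{ik}$.

By \eqref{e-split} and the orthogonality of characters, the probability
of \eqref{e-system} is
\[
p^{-g}\sum_{\xi\in\F_p^g}\ \prod_{i=1}^m
\mathbb E\,e\bigl((\xi C)_i\,W_i\,a_{i1}\cdots a_{ir}/p\bigr).
\]
The term with $\xi=0$ equals $1$. If $\xi\neq0$, then $\xi C$ has at
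least $m-g+1$ nonzero coordinates, because any $g$ columns of $C$ are
independent. By Theorem~\ref{t-bourgain} and \eqref{e-m}, such a term is
at most $p^{-\tau(m-g+1)}\leq p^{-g}$ in absolute value. There are
$p^g-1$ of these terms, so the probability is positive.
\end{proof}

\section{Triangular matrices built from Reed--Solomon codes}

For nonzero $v_0,\dots,v_n\in\F_p$, the generalized Reed--Solomon code
of degree $k$ on the points $0,\dots,n$ is the space
\[
RS_k(v)=\{(v_0f(0),\dots,v_nf(n))^\top\ :\ f\in\F_p[X],\ \deg f\leq k\}.
\]
The next theorem is our main result. It assumes nothing about the
columns after the $k$th, and it concerns a single value of $k$.

\begin{theorem}\label{t-main}
For every $\varepsilon>0$ the following holds for all sufficiently large
primes $p$. Let $L=(L_{ij})_{i,j=0}^n$ be a lower triangular matrix over
$\F_p$. Suppose that the columns $0,\dots,k$ of $L$ span a code
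$RS_k(v)$, where
\[
\min(k,\,n-k)\geq(\log p)^{1+\varepsilon}.
\]
Then $L$ is not triangular totally nonsingular.
\end{theorem}
\begin{proof}
We may assume that $\varepsilon\leq1/2$. Suppose that $L$ is triangular
totally nonsingular. Then $n<p$ by Fact~\ref{f-small}, and $L$ has a
lower triangular inverse $K$. Cramer's rule, applied to the principal
submatrix with the indices $i,\dots,u$, gives
\[
K_{ui}=\pm\frac{\det L[i+1,\dots,u\,|\,i,\dots,u-1]}
{L_{ii}\cdots L_{uu}}\neq0\qquad\mbox{for all }i\leq u.
\]
Here the submatrix is admissible, and the empty determinant is $1$.

Apply Theorem~\ref{t-zero} with $\varepsilon/2$ and $g=1$ to get $m$,
$h$, $w$ and $A=\{\alpha_1,\dots,\alpha_m\}$. For large $p$ we have
$2h\leq\min(k,n-k)$. Let $d=k-(h-m)-w$, so that $0\leq d\leq k$, and put
\[
Z_0=\bigl([0,h)\setminus A\bigr)\cup[2h,2h+d).
\]
This is a subset of $[0,n]$ with $k-w$ elements. It is disjoint from $A$
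and from $[h,2h)$. The elements
\[
c_i=K_{h-1,\alpha_i}\,v_{\alpha_i}\,Q_{Z_0}(\alpha_i)
\]
of $\F_p$ are therefore nonzero. By Theorem~\ref{t-zero}, there is a
$w$-element set $I\subseteq[h,2h)$ such that
$\sum_ic_iQ_I(\alpha_i)=0$.

Let $Z=Z_0\cup I$. The polynomial $f=Q_Z$ has degree $k$. Put
\[
y=(v_0f(0),\dots,v_nf(n))^\top,\qquad x=Ky.
\]
Since $f(\alpha_1)\neq0$, the vector $x$ is nonzero. Since $y$ lies in
the span of the columns $0,\dots,k$ of $L$, we have $x_j=0$ for $j>k$.
Moreover, $f$ vanishes on $[0,h)\setminus A$, so
\[
x_{h-1}=\sum_{j<h}K_{h-1,j}\,v_jf(j)=\sum_{i=1}^mc_iQ_I(\alpha_i)=0.
\]
Thus $x$ is supported on the $k$-element set $J=[0,k]\setminus\{h-1\}$,
and $Lx=y$ vanishes on the $k$-element set $Z$. Hence $L[Z\,|\,J]$ is
singular.

It remains to check that this submatrix is admissible. Let
$z_0<\dots<z_{k-1}$ and $j_0<\dots<j_{k-1}$ be the elements of $Z$ and
$J$. For $u<h-1$ we have $j_u=u\leq z_u$. For $u\geq h-1$ we have
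$j_u=u+1$, and $z_u\geq u+1$ because $Z$ misses the element $\alpha_1$
of $[0,u]$. So $L$ has a singular admissible submatrix, a contradiction.
\end{proof}

We apply the theorem to the classical candidates. By an
\emph{$L$-factor} of a matrix $M$ we mean a lower triangular matrix $L$
such that $M=LU$ for some nonsingular upper triangular~$U$.

\begin{corollary}\label{c-examples}
Let $\varepsilon>0$, let $p$ be a sufficiently large prime and let
$n\geq(\log p)^{1+\varepsilon}$. None of the following matrices of order
$n+1$ is triangular totally nonsingular over $\F_p$:
\begin{enumerate}
\item the Pascal matrix $L_n$;
\item an $L$-factor of a Vandermonde matrix $(a_i^j)$ or of a
Cauchy-like matrix $\bigl(g_ih_j/(a_i-b_j)\bigr)$ over $\F_p$, where
$a_0,\dots,a_n$ is an arithmetic progression;
\item the Toeplitz matrix $T_n(c)$, for any $c$.
\end{enumerate}
\end{corollary}
\begin{proof}
Suppose that the matrix is triangular totally nonsingular. Then $n<p$
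and its columns are independent. Let
$k=\lceil(\log p)^{1+\varepsilon/2}\rceil$, so that $2k+1\leq n$ for
large $p$. We will apply Theorem~\ref{t-main} with $\varepsilon/2$. By
comparing dimensions, it suffices to show that the columns $0,\dots,k$
lie in one code $RS_k(v)$.

1. The $j$th column consists of the values of $\binom Xj$, which has
degree $j$.

2. The columns $0,\dots,k$ of $M$ and of its $L$-factor span the same
space. For the Vandermonde matrix take $v_i=1$. For the Cauchy-like
matrix take $v_i=g_i/\prod_{j\leq k}(a_i-b_j)$, which is nonzero because
$M$ is nonsingular.

3. The entries $\binom cu$ with $u\leq2k+1$ are nonzero, so $c$ is not
congruent to any of $0,\dots,2k$. Suppose that $c\equiv-d$, where
$1\leq d\leq k$. Then
$\binom cu\equiv(-1)^u\binom{u+d-1}{d-1}$ for $0\leq u<p$. Up to the
sign, this is a polynomial in $u$ of degree $d-1$. Hence the admissible
submatrix with the rows $k,\dots,2k$ and the columns $0,\dots,k$ has
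rank at most $d\leq k$, which is impossible.

Thus $c-i+u\neq0$ in $\F_p$ for all $0\leq i\leq2k$ and $1\leq u\leq k$.
For $i\leq2k$ and $j\leq k$ we can therefore write
$\binom c{i-j}=v_if_j(i)$, where
\[
v_i=\binom ci\Big/\prod_{u=1}^k(c-i+u),\qquad
f_j(X)=\prod_{u=0}^{j-1}(X-u)\prod_{u=j+1}^k(c-X+u).
\]
Here $v_i\neq0$ and $\deg f_j=k$. So Theorem~\ref{t-main} applies to the
leading submatrix $T_{2k}(c)$.
\end{proof}

The second item includes the $L$-factors of the Hilbert matrix.

\begin{corollary}\label{c-least}
The least prime $p$ for which $L_n$ is triangular totally nonsingular
over $\F_p$ satisfies
\[
\exp(n^{1-o(1)})\leq p\leq O(n^34^n).
\]
The same bounds hold for the matrix $T_n(n)$ of~\cite{grs}.
\end{corollary}
\begin{proof}
The upper bound is Proposition~\ref{p-upper}. By Fact~\ref{f-small}, $p$
tends to infinity with $n$. So for every $\varepsilon>0$ and all large
$n$, Corollary~\ref{c-examples} gives $n<(\log p)^{1+\varepsilon}$.
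\end{proof}

\section{Birkhoff interpolation and the Pascal tree code}

Let $J_0,J_1\subseteq[0,n]$ and $|J_0|+|J_1|=n+1$. These sets satisfy
\emph{P\'olya's condition} if
\[
|J_0\cap[0,s]|+|J_1\cap[0,s]|\geq s+1\qquad\mbox{for }s=0,\dots,n.
\]
P\'olya's theorem in degree $n$ says that under this condition, for any
two points $a\neq b$, there is a unique polynomial $F$ of degree at most
$n$ with prescribed values $F^{(j)}(a)$, $j\in J_0$, and $F^{(j)}(b)$,
$j\in J_1$. It is true in characteristic zero~\cite{polya}.

\begin{corollary}
For every $\varepsilon>0$ and all sufficiently large $n$, P\'olya's
theorem in degree $n$ is false in every field of positive characteristic
$p\leq\exp(n^{1-\varepsilon})$. It is true in some positive
characteristic $p=O(n^34^n)$.
\end{corollary}
\begin{proof}
If $p\leq n$, then $F^{(n)}=0$ for all $F$, so the theorem fails for
$J_0=[0,n]$. For $p>n$ we recall the translation from~\cite{pudlak}.
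After an affine substitution, $a=0$ and $b=1$. For $F=\sum_iF_iX^i$ we
have
\[
F^{(j)}(0)=j!\,F_j,\qquad F^{(j)}(1)=j!\sum_iF_i\binom ij.
\]
So the problem is uniquely solvable if and only if $L_n[I\,|\,J_1]$ is
nonsingular modulo $p$, where $I=[0,n]\setminus J_0$. P\'olya's
condition says that $|J_1\cap[0,s]|\geq|I\cap[0,s]|$ for all $s$, which
means that this submatrix is admissible. Now apply
Corollary~\ref{c-least}.
\end{proof}

The \emph{Pascal tree code} over $\F_p$ maps $x=(x_0,\dots,x_n)$ to the
sequence of pairs $(x_i,y_i)$, where $y=L_nx$. Up to signs, it is the
code that~\cite{pudlak} associates with Birkhoff interpolation. By a
\emph{window} of length $\ell$ we mean $\ell$ consecutive pairs of a
nonzero code word, beginning with its first nonzero pair. The weight of
a window is the number of nonzero elements among its $2\ell$
coordinates. The relative distance $\tilde\delta$ is the minimum, over
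all windows, of the weight divided by $2\ell$.

In an MDS tree code every window of length $\ell$ has weight at least
$\ell+1$. We show that the Pascal tree code misses this bound by any
prescribed amount on windows of length $(\log p)^{1+o(1)}$.

\begin{theorem}\label{t-distance}
Let $\varepsilon>0$ and $g\geq1$, let $p$ be a sufficiently large prime
and let $n\geq(\log p)^{1+\varepsilon}$. Then the Pascal tree code over
$\F_p$ has a window of length $\ell\leq(\log p)^{1+\varepsilon}$ and
weight at most $\ell+1-g$. In particular, for all sufficiently large $p$,
\[
\tilde\delta\leq\frac12-\frac1{(\log p)^{1+\varepsilon}}.
\]
\end{theorem}
\begin{proof}
We may assume that $\varepsilon\leq1/2$. Apply Theorem~\ref{t-zero} with
$\varepsilon/2$ and $g$. For large $p$ we have $2g\leq h$ and
$2h\leq(\log p)^{1+\varepsilon}<p$. Let
$A=\{\alpha_1,\dots,\alpha_m\}$ and $Z_0=[0,h)\setminus A$. Let $C$ be
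the $g\times m$ matrix with the entries
\[
(-1)^{u-\alpha}\binom u\alpha Q_{Z_0}(\alpha),\qquad
u\in[h-g,h),\quad\alpha\in A.
\]
For these indices $\alpha\leq h/2\leq u$, and
\[
\binom u\alpha=\frac{u!}{\alpha!\,(h-1-\alpha)!}
\prod_{j=u+1}^{h-1}(j-\alpha).
\]
The last product is a polynomial in $\alpha$ of degree exactly $h-1-u$,
and these degrees are $0,\dots,g-1$. Hence invertible row operations and
a scaling of the columns turn $C$ into a Vandermonde matrix. So any $g$
columns of $C$ are independent, and Theorem~\ref{t-zero} gives a set $I$
that satisfies \eqref{e-system}.

The polynomial $f=Q_{Z_0\cup I}$ has degree $k=h-m+w$, and
$h\leq k<2h$. Consider the code word with $y_i=f(i)$. By binomial
inversion,
\[
x_u=\sum_{i\leq u}(-1)^{u-i}\binom uif(i),
\]
which is the $u$th difference of $f$ at $0$. It vanishes for $u>k$. By
the choice of $I$, it also vanishes for $u\in[h-g,h)$.

The first nonzero pair of this code word has the index $a=\min A$. Take
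the window $[a,2h)$, whose length is $\ell=2h-a$. In this window $y$ has
$k-a$ zeros and $x$ has at least $g+(2h-1-k)$ zeros. Together these are
at least $\ell+g-1$ zeros, so the weight is at most $\ell+1-g$. For
$g=3$ we get $\tilde\delta\leq1/2-1/\ell$.
\end{proof}

This theorem leaves open whether the Pascal tree code has positive
relative distance modulo polynomially large primes, the possibility
mentioned at the end of~\cite{pudlak}. It does not contradict the
conjecture of~\cite{bcn} either.

Our proof depends on the factorization of the differences $s-\alpha$ in
the integers, and we have not been able to remove the assumption on the
leading columns from Theorem~\ref{t-main}. We expect that its conclusion
does not need this assumption.

\begin{problem}
Does every triangular totally nonsingular matrix of order $n$ over
$\F_q$ satisfy $q\geq\exp(n^{1-o(1)})$?
\end{problem}

\begin{thebibliography}{99}

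\bibitem{bs} A.~Balog and A.~S\'ark\"ozy, On sums of sequences of
integers, I, \emph{Acta Arith.} 44 (1984), 73--86.

\bibitem{bcn} I.~Ben Yaacov, G.~Cohen and A.~K.~Narayanan, Candidate
tree codes via Pascal determinant cubes, \emph{APPROX/RANDOM 2021},
LIPIcs 207, 54:1--54:22.

\bibitem{bourgain} J.~Bourgain, Multilinear exponential sums in prime
fields under optimal entropy condition on the sources, \emph{Geom.
Funct. Anal.} 18 (2009), 1477--1502.

\bibitem{chen} Z.~Chen, A lower bound on the field size of convolutional
codes with a maximum distance profile and an improved construction,
arXiv:2305.08388.

\bibitem{chs} G.~Cohen, B.~Haeupler and L.~J.~Schulman, Explicit binary
tree codes with polylogarithmic size alphabet, \emph{STOC 2018},
535--544.

\bibitem{do} S.~Dittmer and R.~Ostrovsky, Explicit $O(1)$ tree code,
arXiv:2611.35200.

\bibitem{gv} I.~Gessel and G.~Viennot, Binomial determinants, paths, and
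hook length formulae, \emph{Adv. Math.} 58 (1985), 300--321.

\bibitem{grs} H.~Gluesing-Luerssen, J.~Rosenthal and R.~Smarandache,
Strongly-MDS convolutional codes, \emph{IEEE Trans. Inform. Theory} 52
(2006), 584--598.

\bibitem{lpr} J.~Lieb, R.~Pinto and J.~Rosenthal, Convolutional codes,
arXiv:2001.08281.

\bibitem{mp} G.~Martin and A.~Parvardi, Subproducts of small residue
classes, arXiv:2008.10198.

\bibitem{polya} G.~P\'olya, Bemerkung zur Interpolation und zur
N\"aherungstheorie der Balkenbiegung, \emph{Z. Angew. Math. Mech.} 11
(1931), 445--449.

\bibitem{pudlak} P.~Pudl\'ak, Linear tree codes and the problem of
explicit constructions, \emph{Linear Algebra Appl.} 490 (2016),
124--144; arXiv:1310.5684.

\bibitem{pudlak22} P.~Pudl\'ak, On matrices potentially useful for tree
codes, \emph{Inform. Process. Lett.} 174 (2022), 106180.

\bibitem{schulman} L.~J.~Schulman, Coding for interactive communication,
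\emph{IEEE Trans. Inform. Theory} 42 (1996), 1745--1756.

\bibitem{sqf} H.~Shi, R.~Qiu and W.~Fang, Field sizes of maximum
distance profile convolutional codes: constructions and lower bounds,
arXiv:2612.26570.

\bibitem{vaughan} R.~C.~Vaughan, \emph{The Hardy--Littlewood Method},
2nd ed., Cambridge University Press, 1997.

\bibitem{wang} H.~Wang, Explicit asymptotically good linear tree codes
with efficient decoding, arXiv:2612.00857.

\end{thebibliography}

\end{document}
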